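# Non-thermal particle production with backreaction in Einstein-Cartan gravity with modified Holst term and non-minimal couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Fermionic preheating by the Einstein-Cartan pseudoscalaron is solved at large non-minimal coupling $\beta$. The inflaton, the scale factor and the fermion modes evolve together in the mean-field approximation, and the energy transfer is not assumed to be small. Under a non-degeneracy condition, we prove that on finite time intervals the dynamics reduces to local equations with an error $O(|\beta|^{-1/4}\sqrt{\ln|\beta|})$. The fermions exert a drag quadratic in the inflaton velocity, and their spectrum, helicity and energy are obtained explicitly.

When the small four-fermion term is omitted, the condition holds for almost all initial data, and the solution of the local equations approaches a scaling regime with
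$$\frac{\rho_\psi}{\rho_\phi}=\frac{\Lambda}{2}\Bigl(\Lambda+\sqrt{\Lambda^2+4}\Bigr),\qquad \Lambda\simeq\frac{3N_f|\beta|^3m_\psi^2}{2\pi^2m_p^2},$$
for $N_f$ Dirac fermions of mass $m_\psi$. The fermions dominate this regime if and only if $\Lambda>1/\sqrt2$.

## I. Introduction

Geometrical extensions of general relativity can supply both an inflaton and its couplings to matter [1]. After inflation these couplings have to transfer the inflaton energy to particles. The transfer may begin with a non-perturbative stage, called preheating, which is known for bosons [2] and for fermions with a Yukawa coupling [3].

In Einstein-Cartan (EC) gravity, a nonlinear function of the Holst term produces a pseudoscalar inflaton [4]. Reheating through its decay has been studied in Refs. [4,5]. Inagaki and Yoshioka [6] added the non-minimal fermion couplings $\alpha$ and $\beta$ of Ref. [7] and computed the non-thermal production numerically for $\alpha=0$. They found that the yield grows with $\beta$ and inferred that $\rho_\psi\gg\rho_\phi$ can be reached. Their background is prescribed, so it cannot describe that regime. They left the backreaction and an analytical solution as open problems.

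The same interaction appears in axion models.

- Dolgov and Freese [8] derived a nonlocal one-loop equation for the scalar field.
- Adshead and Sfakianakis [9] described the production after inflation by successive level crossings.
- Adshead, Pearce, Peloso, Roberts and Sorbo [10] clarified the definition of the particle number. For constant $\dot\phi$ in de Sitter space, they found a force proportional to $m_\psi^2\dot\phi^2$. This is the closest precedent for the drag obtained below.
- Kulkarni and Sorbo [11] obtained spectra in radiation and matter domination without backreaction.
- Deng, Han, Yin and Ju [12] recently followed the production through inflation and preheating, including Pauli blocking, on a given inflaton background.

To our knowledge, no self-consistent solution is known for oscillations of large amplitude.

In this paper we give such a solution at large $\beta$, with an error bound. Each mode passes through resonance repeatedly, and the passages interfere. In addition, the backreaction might hold the resonance on one momentum shell until Pauli blocking turns off the force. We prove that neither effect survives at leading order. We then determine the late-time behavior of the resulting equations, which gives the efficiency of preheating in closed form.

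The paper is arranged as follows. Section II recalls the effective action, and Sec. III sets up the equations with backreaction. Their large-$\beta$ limit is derived in Sec. IV and applied to preheating in Sec. V. Section VI summarizes the results and their limitations.

We write $m_p$ for the reduced Planck mass and $m_\phi$ for the inflaton mass, and set $m=m_\psi/m_\phi$. The metric is $ds^2=-dt^2+a^2d\boldsymbol x^2$, with $a=1$ at the initial time $t=\eta=0$. A dot, a prime and a subscript $\phi$ on $V$, $C$ or $K$ denote derivatives with respect to $t$, the conformal time $\eta$ and $\phi$. From Sec. III on, time is measured in units of $m_\phi^{-1}$, the inflaton in units of $m_p$, and energy densities in units of $m_p^2m_\phi^2$.

## II. Einstein-Cartan pseudoscalaron with non-minimal couplings

We consider the $(\epsilon R)^2$ model with $N_f$ Dirac fermions of equal mass. Elimination of the torsion gives the action [6]
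$$
S=\int\!\sqrt{-g}\,d^4x\Bigl\{\frac{m_p^2}{2}R-\frac12(\partial\phi)^2-V+\mathcal L_\psi+\partial_\mu\phi\,(c_AA^\mu+c_JJ^\mu)+\kappa_AA^2+\kappa_{AJ}A\!\cdot\!J+\kappa_JJ^2\Bigr\}. \tag{1}
$$
Here $\mathcal L_\psi$ is the torsionless Dirac Lagrangian, and $A^\mu$ and $J^\mu$ are the axial and vector currents. Let $X=X_0+\sqrt{2/3}\,\phi/m_p$ with $\sinh X_0=b$, where $b\neq0$ is the coefficient of the linear Holst term. Then
$$
V=\frac{3m_p^2m_\phi^2}{4(1+b^2)}(\sinh X-b)^2, \tag{2}
$$
$$
c_A=\sqrt{\frac38}\,\frac{\beta\tanh X-\operatorname{sech}X}{m_p},\qquad
\kappa_A=\frac{3(\beta^2+2\beta\sinh X-1)}{16m_p^2\cosh^2X}. \tag{3}
$$
The parameter $\alpha$ occurs only in $c_J$, $\kappa_{AJ}$ and $\kappa_J$, whose forms are not needed. The values used in Ref. [6] are $b=-320$ and $m_\phi=2.76\times10^{13}$ GeV.

We take $\beta>0$ and define $C_\beta=m_pc_A/\beta$ and $K_\beta=m_p^2\kappa_A/\beta^2$. On bounded field ranges, these functions and their derivatives differ by $O(1/\beta)$ from
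$$
C=\sqrt{3/8}\,\tanh X,\qquad K=\tfrac{3}{16}\operatorname{sech}^2X . \tag{4}
$$
For negative $\beta$, one scales with $|\beta|$ and reverses the sign of $C$.

The derivation in Secs. III and IV B holds for any smooth $V$, $C$ and $K$. It therefore covers the full action (1) and two simplified versions.

- In the *truncated model* the four-fermion term is omitted, as in Ref. [6]. Its coefficient at the minimum is only $K\simeq2\times10^{-6}$.
- In the *quadratic model* we also replace $V$ by $m_\phi^2\phi^2/2$ and $C$ by $C(0)$.

## III. A model of fermion production with backreaction

### A. The EoM in FLRW universe

We treat $\phi$ and $a$ as homogeneous classical fields sourced by fermionic expectation values. The four-fermion term is treated in the Hartree approximation. The state is isotropic and has no net vector charge. Define
$$
q=\frac{\beta\langle A^0\rangle}{m_p^2m_\phi},\qquad \nu=C_\beta\dot\phi-2K_\beta q,\qquad \xi=a\nu , \tag{5}
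$$
where $A^0$ is the physical axial density. A mode with comoving momentum $k$ and helicity $s=\pm1$ is labelled by the real number $x=sk/(\beta m_\phi)$.

After the rescaling $\psi\to a^{-3/2}\psi$, the Dirac equation splits into two-level systems. The occupied solution $U=(U_1,U_2)^T$, with $|U|=1$, obeys
$$
iU'=\bigl[-\beta(x+\xi)\sigma_3+am\,\sigma_1+g(\eta)\bigr]U . \tag{6}
$$
In this basis $A^0$ is represented by $\sigma_3$.

The real function $g$ collects the couplings to $J^0$. It multiplies the unit matrix, so the phase $\exp(-i\int g\,d\eta)$ removes it without changing any bilinear. The vector charge is conserved and remains zero. Hence $\alpha$ drops out of the dynamics, and the restriction $\alpha=0$ of Ref. [6] is unnecessary. We set $g=0$ from now on.

The inflaton and Friedmann equations following from Eq. (1) are
$$
\ddot\phi+3H\dot\phi+V_\phi+K_{\beta,\phi}\,q^2+\frac{C_\beta}{a^3}\frac{d}{dt}(a^3q)=0, \tag{7}
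$$
$$
3H^2=\rho_\phi+K_\beta q^2+\rho_\psi,\qquad \rho_\phi=\tfrac12\dot\phi^2+V,\qquad H>0 . \tag{8}
$$
The interaction linear in $\dot\phi$ does not contribute to the energy density. Thus $\rho_\psi$ is the mode sum of the matrix in Eq. (6) with $\xi$ omitted.

### B. The number density of fermions

Let $n=|U_2|^2$ for $x>0$ and $n=|U_1|^2$ for $x<0$, so that $U^\dagger\sigma_3U=\operatorname{sgn}(x)(1-2n)$.

We regulate the mode sums by a smooth, even, compactly supported function $\chi(x)$ equal to one for $|x|\le L$. We also subtract the energy of the massless Dirac sea, which is a separately conserved term proportional to $a^{-4}$. The limiting dynamics will not depend on $\chi$.

Introduce
$$
F=\frac{\beta n}{\pi m^2},\qquad \gamma=\frac{N_f\beta^3m_\psi^2}{\pi m_p^2}. \tag{9}
$$
With $\sum_s\int d^3k/(2\pi)^3=(\beta m_\phi)^3\int x^2dx/2\pi^2$, we find $\rho_\psi=r+r_m$ and
$$
q=-\frac{\gamma}{a^3}\int\!\chi\,x|x|F\,dx,\qquad
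r=\frac{\gamma}{a^4}\int\!\chi|x|^3F\,dx,\qquad
r_m=\frac{\gamma}{2\pi ma^3}\int\!\chi x^2\,U^\dagger\sigma_1U\,dx . \tag{10}
$$
Equations (5)–(10) form a closed system.

The particle number $\tilde n$ of Ref. [10] is defined with the eigenvectors of $-\beta x\sigma_3+am\sigma_1$. These are rotated from our basis by an angle of at most $am/(2\beta|x|)$, so
$$
\bigl|\sqrt{\tilde n}-\sqrt n\bigr|\le \frac{am}{2\beta|x|}. \tag{11}
$$
We allow any initial modes satisfying
$$
n(x,0)\le c_0\,\frac{m^2}{\beta^2x^2} \tag{12}
$$
with a fixed $c_0$. This includes the state without particles, $\tilde n=0$. The initial time may lie during inflation or at its end.

## IV. Analytical results

### A. Massless limit

For $m=0$, Eq. (6) is diagonal and $n$ is constant, whatever the evolution of $\phi$ and $a$. No particles are produced, as emphasized in Ref. [10].

Reference [6] starts instead from the ground state of the matrix in Eq. (6) with $\xi$ included. For $m=0$ this state has $n=1$ between $x=0$ and $x=-\xi(0)$. The filled shell found there in the massless limit is thus present from the beginning, with physical energy density $N_f[\beta m_\phi\xi(0)]^4/4\pi^2$. Condition (12) excludes this contribution, so the energy computed below is supplied by the inflaton.

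### B. Large coupling limit

We let $\beta\to\infty$ at fixed $\gamma\ge0$ and fixed $\phi(0)$, $\dot\phi(0)$. The mass ratio lies in $0<m\le m_{\max}$, where $m_{\max}$ is arbitrary, so the fermion may be heavier than the inflaton. The limit reflects the smallness of $m_\psi/m_p$. The formal value $\gamma=0$ describes a test field.

We shall compare $Y=(a,\phi,\dot\phi,q,r)$ with the solution $Y_0$ of the local system
$$
\begin{aligned}
&\ddot\phi+3H\dot\phi+V_\phi+K_\phi q^2=-\gamma C\,\nu|\nu|,\\
&\dot q+3Hq=\gamma\,\nu|\nu|,\qquad \dot r+4Hr=\gamma|\nu|^3,\\
&3H^2=\rho_\phi+Kq^2+r,\qquad \nu=C\dot\phi-2Kq .
\end{aligned} \tag{13}
$$
This solution has the same initial $\phi$ and $\dot\phi$, and starts from $q=r=0$. Let it exist with $H>0$ for $0\le\eta\le T$, and write $\xi_0=a_0\nu_0$. We choose $L>\max|\xi_0|$.

The function $\xi_0$ is $C^2$. We assume the condition

> **(N)** $\xi_0'$ and $\xi_0''$ have no common zero in $[0,T]$.

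This condition concerns only the ordinary differential equations (13). It is examined in Sec. IV D.

A *weight* is a real, compactly supported function $h$ with $|h(x)|\lesssim x^2$ and $|\hat h(\omega)|\lesssim(1+|\omega|)^{-3}$, where $\hat h(\omega)=\int h\,e^{i\omega x}dx$. The second bound holds whenever $d^2h/dx^2$ has bounded variation. Examples are $h_1=\chi x|x|$, $h_2=\chi|x|^3$ and $\chi x^2\theta(\pm x)$.

Constants implied by $\lesssim$ may depend on $T$, $\gamma$, $m_{\max}$, $c_0$, $\chi$, $h$ and $Y_0$, but not on $\beta$ or $m$. The norms $\|\cdot\|_p$ in $x$ are taken over a fixed bounded interval containing the supports of the weights.

Equations (5)–(10) are a locally Lipschitz differential equation for $(a,\phi,\dot\phi,U)$, with $U\in L^\infty$ and $|U|=1$. They have a unique solution, which continues while $Y$ is bounded and $H$ stays away from zero.

We work on the largest interval $[0,T_\beta]\subset[0,T]$ on which the solution exists and $|Y-Y_0|\le\epsilon_0$. The constant $\epsilon_0$ is chosen so small that, for large $\beta$, we have $|\xi|<L$ and $\rho_\phi+K_\beta q^2+r$ has a positive lower bound. At the end we show that $T_\beta=T$.

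#### 1. Bounds on the amplitudes

Set $\Theta=\int_0^\eta\xi\,d\zeta$ and $\Phi=2\beta(x\eta+\Theta)$, and write $U=(e^{i\Phi/2}w_1,e^{-i\Phi/2}w_2)^T$. Take $(u,v)=(w_1,w_2)$ for $x>0$ and $(u,v)=(-\bar w_2,\bar w_1)$ for $x<0$. In both cases
$$
v'=-iam\,e^{i\Phi}u,\qquad u'=-iam\,e^{-i\Phi}v,\qquad n=|v|^2 . \tag{14}
$$

Let $B(x,\eta)=\int_0^\eta a\,e^{i\Phi}d\zeta$. Integration by parts gives
$$v=v(0)-imBu+im\int_0^\eta Bu'\,d\zeta .$$
Using $|u|\le1$, $|u'|\le am$ and Eq. (12), we obtain
$$
\|xv(\eta)\|_p\lesssim \frac m\beta+m\sup_{\zeta\le\eta}\|B(\zeta)\|_p,\qquad p=2,4 . \tag{15}
$$

The function $B$ is the Fourier transform, at frequency $2\beta x$, of $f=a\,e^{2i\beta\Theta}\mathbf 1_{[0,\eta]}$. Likewise, $|B|^2$ is the transform of the autocorrelation
$$G_\eta(\tau)=\int f(\zeta+\tau)\bar f(\zeta)\,d\zeta .$$
Plancherel's theorem gives
$$
\|B\|_2^2\le\frac\pi\beta\int_0^\eta a^2d\zeta,\qquad
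\|B\|_4^4\le\frac\pi\beta\int|G_\eta|^2d\tau . \tag{16}
$$
Since $|U^\dagger\sigma_1U|\le2|v|$, it follows that
$$
\|xv\|_2\lesssim m\beta^{-1/2},\qquad |r_m|\lesssim\beta^{-1/2}. \tag{17}
$$
In particular, $H$ is bounded above and away from zero for large $\beta$.

#### 2. The production rate

Equation (14) implies $(\bar uv)'=-iam\,e^{i\Phi}(1-2n)$ and $n'=2am\operatorname{Re}(ie^{-i\Phi}\bar uv)$. Eliminating $\bar uv$, we have the exact equation
$$
n'=2am\operatorname{Re}\bigl[ie^{-i\Phi}(\bar uv)(0)\bigr]
+2m^2a(\eta)\int_0^\eta a(\zeta)\cos[\Phi(\eta)-\Phi(\zeta)]\,[1-2n(\zeta)]\,d\zeta . \tag{18}
$$
This has the form of the quantum Vlasov equation known from pair creation in electric fields [13].

For a weight $h$, Eq. (18) gives $\frac{d}{d\eta}\int hF\,dx=I_0+I_1+I_2$, where
$$
\begin{aligned}
I_0&=\frac{2\beta a}{\pi m}\operatorname{Re}\int ih\,e^{-i\Phi}(\bar uv)(0)\,dx,\\
I_1&=\frac{2\beta a}{\pi}\operatorname{Re}\int_0^\eta a(\zeta)\,e^{2i\beta[\Theta(\eta)-\Theta(\zeta)]}\;\hat h\bigl(2\beta(\eta-\zeta)\bigr)\,d\zeta,\\
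I_2&=-\frac{4\beta a}{\pi}\operatorname{Re}\int_0^\eta a(\zeta)\,e^{2i\beta[\Theta(\eta)-\Theta(\zeta)]}\;\widehat{hn(\zeta)}\bigl(2\beta(\eta-\zeta)\bigr)\,d\zeta .
\end{aligned} \tag{19}
$$
The last term contains all effects of Pauli blocking.

Equation (12) gives $|h\,(\bar uv)(0)|\lesssim m/\beta$, so $|I_0|\lesssim1$. Integrability of $\hat h$ gives $|I_1|\lesssim1$. Equation (17) gives $|I_2|\lesssim\beta\sup_\zeta\|hn\|_1\lesssim m^2$.

None of these bounds uses any regularity of $\xi$. Applied to $h_1$ and $h_2$, they show that $q'$ and $r'$ are bounded. By Eq. (7), $\ddot\phi$ is bounded as well. Therefore
$$
|Y'|+|\xi'|\lesssim1 . \tag{20}
$$

We can now evaluate $I_1$. Substitute $\omega=2\beta(\eta-\zeta)$. By Eq. (20), the phase is $\xi(\eta)\omega+O(\omega^2/\beta)$, and $a(\zeta)=a(\eta)+O(\omega/\beta)$. Fourier inversion gives $\operatorname{Re}\int_0^\infty e^{i\xi\omega}\hat h\,d\omega=\pi h(-\xi)$. Hence
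$$
|I_1-a^2h(-\xi)|\lesssim\frac1\beta\int_0^{2\beta T}\!\frac{\omega+\omega^2}{(1+\omega)^3}\,d\omega+\int_{2\beta\eta}^\infty\!\frac{d\omega}{(1+\omega)^3}
\lesssim\frac{\ln\beta}{\beta}+\frac1{(1+\beta\eta)^2}.
$$
The $L^2$ norm of this error in time is $O(\beta^{-1/2})$.

For the other two terms we use $\int|\hat j(2\beta\eta)|^2d\eta=(\pi/\beta)\|j\|_2^2$, valid for any $j\in L^2$. It shows that the $L^2$ norm of $I_0$ in time is also $O(\beta^{-1/2})$. In $I_2$ we apply it at each fixed $\zeta$, and then use Minkowski's inequality and $\|hn\|_2\lesssim\|xv\|_4^2$.

The deviation from a local rate, $D_h=\frac{d}{d\eta}\int hF\,dx-a^2h(-\xi)$, therefore satisfies
$$
\begin{aligned}
\|D_h\|_{L^2(0,\eta)}&\lesssim\beta^{-1/2}+\beta^{1/2}\int_0^\eta\|xv(\zeta)\|_4^2\,d\zeta\\
&\lesssim\beta^{-1/2}+m^2\int_0^\eta\sup_{\zeta_1\le\zeta}\|G_{\zeta_1}\|_{L^2}\,d\zeta .
\end{aligned} \tag{21}
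$$
The second line follows from Eqs. (15) and (16).

#### 3. Interference and Pauli blocking

It remains to bound $G_\eta$. This function would not be small if $\xi$ stayed constant for a finite time. We bound it in terms of $e=\xi'-\xi_0'$, without assuming that $e$ is small. Put $\delta=\beta^{-1/2}$.

For fixed $\tau$, let $\Delta(\zeta)=\xi(\zeta+\tau)-\xi(\zeta)$ and $\Psi=2\beta[\Theta(\zeta+\tau)-\Theta(\zeta)]$. Since $\Psi'=2\Delta/\delta^2$, we have
$$
e^{i\Psi}=\frac{\delta^2}{\delta^2+\Delta^2}\,e^{i\Psi}+\frac{\delta^2}{2i}\,\frac{\Delta}{\delta^2+\Delta^2}\,\bigl(e^{i\Psi}\bigr)' .
$$
Insert this in $G_\eta$ and integrate the second term by parts. The factor $\Delta/(\delta^2+\Delta^2)$ is at most $1/(2\delta)$ in modulus, and its derivative is at most $|\Delta'|/(\delta^2+\Delta^2)$. With Eq. (20), we find
$$
|G_\eta(\tau)|\lesssim\delta+W(\tau),\qquad W(\tau)=\int\frac{\delta^2\,d\zeta}{\delta^2+[\xi(\zeta+\tau)-\xi(\zeta)]^2}, \tag{22}
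$$
where both $\zeta$ and $\zeta+\tau$ lie in $[0,\eta]$.

By (N), $\xi_0$ has a finite number $M$ of intervals of monotonicity. Also by (N), the set where $|\xi_0'|\le\varepsilon$ has measure at most $c_1\varepsilon$, for some $c_1$ and all $\varepsilon>0$. For a measurable set $E\subset[0,T]$, the choice $\varepsilon=|E|/(2c_1)$ gives
$$
|E|^2\le4c_1\int_E|\xi_0'|\,d\zeta . \tag{23}
$$

Divide $[0,\eta]$ into the sets $E_j=\{j\delta\le\xi<(j+1)\delta\}$, of measures $\ell_j$. At most $O(1/\delta)$ of them are nonempty.

On any interval $I$, the integral $\int_{E_j\cap I}\xi'$ is the increment of $\xi$ clipped to $[j\delta,(j+1)\delta]$. Its modulus is therefore at most $\delta$. Summing over the intervals of monotonicity of $\xi_0$ gives
$$
\int_{E_j}|\xi_0'|\,d\zeta\le M\delta+\int_{E_j}|e|\,d\zeta . \tag{24}
$$
Call $E_j$ *regular* if the left side is at most $2M\delta$. Let $Z$ be the union of the other sets, and let $z=|Z|$.

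On $Z$, Eq. (24) implies $\int_Z|\xi_0'|\le2\int_Z|e|$. Equation (23) and the Cauchy-Schwarz inequality then give
$$
z^3\lesssim\|e\|^2_{L^2(0,\eta)} . \tag{25}
$$
By Eq. (23), any $i$ regular sets have total measure $O(\sqrt{i\delta})$. The $i$-th largest regular set thus has measure $O(\sqrt{\delta/i})$, and
$$
\max_{\rm reg}\ell_j\lesssim\delta^{1/2},\qquad \sum_{\rm reg}\ell_j^2\lesssim\delta\ln\frac1\delta . \tag{26}
$$

If the two times in Eq. (22) lie in $E_j$ and $E_l$, the integrand is $O\bigl(1/[1+(j-l)^2]\bigr)$. Write $W=W_2+W_1+W_0$ according to whether two, one or none of these times belong to $Z$. Using Eq. (26), we obtain
$$
\begin{aligned}
W_2&\le z, &\int W_2\,d\tau&\le z^2,\\
W_1&\le2z, &\int W_1\,d\tau&\lesssim z\,\delta^{1/2},\\
W_0&\le T, &\int W_0\,d\tau&\lesssim\sum_{j,l\ {\rm reg}}\frac{\ell_j\ell_l}{1+(j-l)^2}\lesssim\delta\ln\frac1\delta .
\end{aligned}
$$
The product of the two bounds in each line bounds $\int W_i^2d\tau$. Since $z^2\delta^{1/2}\le z^3+\delta^{3/2}$, Eqs. (22) and (25) yield
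$$
\|G_\eta\|_{L^2}\lesssim\|e\|_{L^2(0,\eta)}+\epsilon_\beta,\qquad \epsilon_\beta=\beta^{-1/4}\sqrt{\ln\beta}. \tag{27}
$$

#### 4. The self-consistent solution

Since $\chi(-\xi)=1$, Eq. (10) and the definition of $D_h$ give
$$
(a^3q)'=\gamma a^2\xi|\xi|-\gamma D_{h_1},\qquad (a^4r)'=\gamma a^2|\xi|^3+\gamma D_{h_2}.
$$
Together with Eqs. (7) and (8), these are the equations (13), up to terms involving $D_{h_1}$, $D_{h_2}$, $r_m$ and the $O(1/\beta)$ corrections to $C$ and $K$. The right side of Eq. (13) is Lipschitz in the region considered. Hence
$$
|Y'-Y_0'|\lesssim|Y-Y_0|+|D_{h_1}|+|D_{h_2}|+\beta^{-1/2}.
$$

Let $\mathcal E(\eta)=\|Y'-Y_0'\|_{L^2(0,\eta)}$. By Eq. (12), $Y(0)-Y_0(0)=O(1/\beta)$. Both $|Y-Y_0|$ and $\|e\|_{L^2(0,\eta)}$ are therefore $O(\mathcal E+1/\beta)$. Equations (21) and (27) now give
$$
\mathcal E(\eta)^2\lesssim\epsilon_\beta^2+\int_0^\eta\mathcal E(\zeta)^2d\zeta .
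$$
Gronwall's inequality implies $\mathcal E\lesssim\epsilon_\beta$. For large $\beta$, the difference $|Y-Y_0|$ never reaches $\epsilon_0$, so $T_\beta=T$. Returning to Eq. (21), we also have $\|D_h\|_{L^2(0,T)}\lesssim\epsilon_\beta$ for every weight. This proves the following statement.

> **Result 1.** Assume Eq. (12) and (N). For all sufficiently large $\beta$, the mean-field equations (5)–(10) have a unique solution on $[0,T]$. For every weight $h$, uniformly in $\eta\le T$, $m\le m_{\max}$ and $\alpha$,
> $$
> |Y-Y_0|+\Bigl|\int hF\,dx-\int_0^\eta a_0^2\,h(-\xi_0)\,d\zeta\Bigr|\lesssim\beta^{-1/4}\sqrt{\ln\beta}. \tag{28}
> $$

By Eqs. (11) and (17), replacing $n$ with $\tilde n$ changes $\int hF\,dx$ by $O(\beta^{-1/2})$. The result thus holds for either definition of the particle number.

For light fermions, (N) can be dropped. Using $|I_2|\lesssim m^2$ in place of Eq. (27), the same argument gives Eq. (28) with the error $O(m^2+\beta^{-1/2})$.

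### C. Mass and helicity dependence

We now omit the subscript $0$. Equation (28) states that the spectrum, averaged over intervals of $x$, is
$$
\bar n(x,\eta)=\frac{\pi m^2}{\beta}\sum_{\substack{\eta_j<\eta\\ \xi(\eta_j)=-x}}\frac{a^2(\eta_j)}{|\xi'(\eta_j)|}. \tag{29}
$$
Each term is the leading Landau-Zener probability of one crossing [9], evaluated here on the self-consistent background. The interference between crossings does not contribute to the average at this order.

The comoving number density of particles with helicity $s$, in units of $m_\phi^3$, is
$$
N^s_\psi=\frac{N_f\beta^2m^2}{2\pi}\Bigl[\int_0^t a^3\nu^2\,\theta(-s\nu)\,dt+O(\epsilon_\beta)\Bigr]. \tag{30}
$$
The number of antiparticles is the same. At leading order only one helicity is produced at a given time.

In the truncated model, with units restored, Eq. (13) becomes
$$
\ddot\phi+3H\dot\phi+V_\phi=-\frac{N_fm_\psi^2|c_A|^3}{\pi}\,\dot\phi|\dot\phi|,\qquad
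\dot\rho_\psi+4H\rho_\psi=\frac{N_fm_\psi^2}{\pi}\,|c_A\dot\phi|^3 . \tag{31}
$$

As a check, take one fermion in de Sitter space with constant $\mu=c_A\dot\phi$. Equation (30) gives
$$a^{-3}\int d^3k\,n\to\frac{4\pi^2}{3}\,\frac{m_\psi^2\mu^2}{H}\simeq13.2\,\frac{m_\psi^2\mu^2}{H}.$$
In our notation, the numerical result in Eq. (2.21) of Ref. [10] is $13\,m_\psi^2\mu^2/H$. The force quoted in that paper has the form of Eq. (31) with twice our coefficient. Our coefficient is the one that follows from this number density, since each pair carries two units of axial charge.

### D. The non-degeneracy condition

We set $K=0$ and $\Gamma=\gamma|C|^3$. Condition (N) is the same in cosmic and conformal time.

#### 1. Truncated model

Let $\gamma>0$ and consider the flow in the space of $(\phi,\dot\phi,r)$. Condition (N) fails only if the orbit meets $\mathcal D=\{P=\dot P=0\}$, where
$$
P=\dot\xi/a=C_\phi\dot\phi^2-C\bigl(2H\dot\phi+V_\phi+\Gamma\dot\phi|\dot\phi|\bigr).
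$$
The functions $C$ and $V_\phi$ each have one zero, and $C_\phi\ne0$. The part of $\mathcal D$ with $C\dot\phi=0$ therefore lies on two lines.

Elsewhere, $P=0$ is the smooth surface
$$
H=H_*(\phi,\dot\phi)=-\frac{V_\phi}{2\dot\phi}-\frac{\Gamma|\dot\phi|}{2}+\frac{C_\phi\dot\phi}{2C}.
$$
On this surface, $\ddot\phi=-H_*\dot\phi-C_\phi\dot\phi^2/C$ and $\dot H=-2H_*^2-\dot\phi^2/6+2V/3$. The equation $\dot P=0$ means $\dot H-\dot H_*=0$.

For fixed $\phi\neq0$ and fixed sign of $\dot\phi$, this difference is a Laurent polynomial in $\dot\phi$ with the nonzero lowest term $-3V_\phi^2/(4\dot\phi^2)$. It has finitely many zeros. By Fubini's theorem, $\mathcal D$ has zero area.

The flow crosses the initial plane $r=0$ transversally wherever $C\dot\phi\ne0$. It never returns, because $a^4r$ is nondecreasing. The map from a point of such an orbit to its initial point is $C^1$, so the image of $\mathcal D$ also has zero area.

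Thus **(N) holds for all $T$ for almost every $(\phi(0),\dot\phi(0))$.**

#### 2. Quadratic model

Here we can give an explicit criterion. At a zero of $\dot\phi$ we have $\dot\xi=-aC\phi\ne0$. Elsewhere, put $p=|\dot\phi|$ and
$$\lambda=\dot\xi/\xi=-2H-\phi/\dot\phi-\Gamma p .$$
From $\dot p=(\lambda-H)p$ and $-2\dot H=p^2+4r/3$, we obtain
$$
\dot\lambda=-\lambda(\lambda+H+2\Gamma p)+Q-1,\qquad Q=2H^2+p^2+\tfrac43r+2\Gamma Hp .
$$
Whenever $\lambda\le0$,
$$
\dot Q\le-2Hp^2+\Gamma p\bigl(\tfrac13p^2-2H^2\bigr)<0,
$$
where we used $\dot H\le-p^2/2$ and $3H^2\ge p^2/2$.

Just after a zero of $\dot\phi$, $\lambda$ is positive. At its first subsequent zero, $\dot\lambda\le0$. Equality would give $\ddot\lambda=\dot Q<0$ and make $\lambda$ negative just before this zero, which is a contradiction. The zero is therefore simple, and $Q<1$ there.

Afterwards $Q$ decreases as long as $\lambda\le0$. At a return to $\lambda=0$ we would have $\dot\lambda=Q-1<0$, which is impossible when the zero is approached from below. There is thus no further zero of $\lambda$ before $\dot\phi$ vanishes again.

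Thus **(N) holds for all $T$ if $\dot\phi(0)=0$ or $\lambda(0)>0$.** For the initial values $\phi=0.94$ and $\dot\phi=-0.293$ of Ref. [6], this covers all $\Gamma<8.2$. In terms of the parameter $\Lambda$ defined below, it covers $\Lambda<17$.

## V. Cosmological consequences

In this section we solve Eq. (13) at late times in the truncated or quadratic model, with $\gamma>0$ and $\rho_\phi(0)>0$. We write $\rho_\psi=r$ and $\rho=\rho_\phi+\rho_\psi$.

### A. Preheating

The total energy obeys $\dot\rho=-H(3\dot\phi^2+4r)$, and $V\to\infty$ as $|\phi|\to\infty$. The solution is therefore bounded in $(\phi,\dot\phi,r)$ and exists for all $t$. By uniqueness, $\rho_\phi$ never vanishes.

If $\rho$ had a positive limit, LaSalle's invariance principle would give an orbit of that energy with $\dot\phi=r=V_\phi=0$. This is impossible, so $H\to0$. Moreover, $|\dot H|\le3H^2$ implies $\ln a\to\infty$.

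Let $S=\operatorname{sgn}(\phi)\sqrt{2V}$, which is smooth and satisfies $dS/d\phi=1$ at the minimum. Define
$$
\dot\phi=\sqrt{2\rho_\phi}\cos\vartheta,\qquad S=\sqrt{2\rho_\phi}\sin\vartheta,\qquad y^2=\frac{\rho_\phi}{\rho}\in(0,1].
$$
Since $\phi$ and $\dot\phi$ are $O(H)$, we have
$$\dot\vartheta=\frac{dS}{d\phi}+(3H+\Gamma|\dot\phi|)\sin\vartheta\cos\vartheta=1+O(H).$$
From $\dot\rho_\phi=-3H\dot\phi^2-\Gamma|\dot\phi|^3$ we obtain the exact equation
$$
\frac{d\ln y^2}{dt}=H\Bigl[(1-y^2)(4-6\cos^2\vartheta)-2\sqrt6\,\Gamma y\,|\cos\vartheta|^3\Bigr]. \tag{32}
$$

Here $\Gamma=\Gamma(0)+O(H)$, where $\Gamma(0)$ is the value at $\phi=0$. The mean of $|\cos\vartheta|^3$ is $4/(3\pi)$. With $\Gamma$ replaced by $\Gamma(0)$, the angular mean of the bracket is $1-y^2-\Lambda y$, where
$$
\Lambda=\frac{8\sqrt6}{3\pi}\,\Gamma(0)=\frac{3N_f|\beta|^3m_\psi^2}{2\pi^2m_p^2}\,\frac{|b|^3}{(1+b^2)^{3/2}} . \tag{33}
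$$

The oscillating part of the bracket has a periodic primitive $\Pi(\vartheta,y)$, which is bounded together with $\partial_y\Pi$. Put $\ell=\ln y^2-H\Pi$. Using $\dot H=O(H^2)$, $\dot y=O(H)$ and $\dot\vartheta=1+O(H)$, we find
$$
\frac{d\ell}{d\ln a}=1-e^{\ell}-\Lambda e^{\ell/2}+O(H). \tag{34}
$$
The leading term is strictly decreasing in $\ell$ and has one zero. Outside any neighborhood of this zero, it is bounded away from zero and points toward that neighborhood. The remainder tends to zero. Hence $y$ converges to the positive root of $y^2+\Lambda y=1$.

The same subtraction, applied to $d\ln\rho/dt=-H[6y^2\cos^2\vartheta+4(1-y^2)]$, determines the expansion law. We arrive at the following statement.

> **Result 2.** In the truncated and quadratic models, every solution of Eq. (13) with $\gamma>0$ and $\rho_\phi(0)>0$ satisfies
> $$
> \frac{\rho_\psi}{\rho_\phi}\to\mathcal R=\frac\Lambda2\Bigl(\Lambda+\sqrt{\Lambda^2+4}\Bigr),\qquad
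> H=a^{-\frac32(1+w)+o(1)},\qquad w=\frac{\mathcal R}{3(1+\mathcal R)} . \tag{35}
> $$

Scaling solutions are known in phenomenological models where a dissipation rate is chosen proportional to $H$ [14]. Here this proportionality follows from the Dirac equation, and its coefficient is fixed.

Results 1 and 2 combine as follows. Fix $\gamma$ and take initial data covered by Sec. IV D. For every $\varepsilon>0$ there is an $\eta_1$ such that, for any $\eta_2>\eta_1$ and all sufficiently large $\beta$, the mean-field solution obeys $|\rho_\psi/\rho_\phi-\mathcal R|<\varepsilon$ throughout $[\eta_1,\eta_2]$.

The ratio behaves as $\mathcal R\simeq\Lambda\propto|\beta|^3m_\psi^2$ for weak backreaction, and as $\mathcal R\simeq\Lambda^2\propto\beta^6m_\psi^4$ for strong backreaction. It is unbounded as a function of $\Lambda$. The fermion domination suggested in Ref. [6] therefore survives the backreaction in the mean-field theory.

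The scaling regime is dominated by fermions exactly when $\Lambda>1/\sqrt2$. For $|b|\gg1$ and the inflaton mass quoted in Sec. II, this condition reads
$$
|\beta|>\Bigl(\frac{\sqrt2\,\pi^2m_p^2}{3N_fm_\psi^2}\Bigr)^{1/3}\simeq3.3\times10^3\,N_f^{-1/3}\Bigl(\frac{m_\phi}{m_\psi}\Bigr)^{2/3}. \tag{36}
$$
It applies also for $m_\psi>m_\phi/2$, where the decay $\phi\to\psi\bar\psi$ is forbidden.

### B. Helicity asymmetry

The net comoving helicity is proportional to $a^3q$, and
$$\frac{d}{dt}(a^3q)=2\gamma C|C|\,a^3\rho_\phi\cos\vartheta|\cos\vartheta| .$$
Let $\Pi_1$ be a periodic primitive of $\cos\vartheta|\cos\vartheta|$. Then
$$
\frac{d}{dt}\Bigl[a^3q-2\gamma C(0)|C(0)|\,a^3\rho_\phi\,\Pi_1\Bigr]=O(a^3H^3).
$$
By Eq. (35), $a^3H^2=a^{-3w+o(1)}$ with $w>0$. The right side is integrable in time, and the subtracted term tends to zero. The net helicity therefore converges to a finite value.

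The total number in Eq. (30) is proportional to $\int a^3C^2\rho_\phi(1+\cos2\vartheta)\,dt$. Its oscillating part is bounded by the same argument. The remaining part grows as $a^{3(1-w)/2+o(1)}$. Thus, in the limiting dynamics,
$$
\frac{|N^+_\psi-N^-_\psi|}{N^+_\psi+N^-_\psi}\le a^{-\frac32(1-w)+o(1)} . \tag{37}
$$

## VI. Summary and Discussion

We have studied fermion production by the EC pseudoscalaron with its backreaction on the inflaton and on the expansion. The coupling $\alpha$ drops out of the homogeneous problem. At large $\beta$, the mean-field equations reduce to the local system (13), with the error bound (28). This gives the averaged spectrum (29) and the number density (30) for each helicity.

Without the four-fermion term, the local system has the attractor (35). It determines the efficiency of preheating, the equation of state and the threshold (36). Since Result 1 holds for general $V$ and $C$, it also applies to axions with a derivative coupling to fermions.

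The results have the following limitations.

**The four-fermion term.** With this term included, (N) remains a hypothesis unless the fermion is light. On a given finite interval, (N) is stable under small smooth changes of $V$, $C$ and $K$. Result 2 has been proved only for $K=0$.

**The order of limits.** We take $\beta\to\infty$ before $t\to\infty$. The constants in Eq. (28) grow with $T$ and $m_{\max}$, and we have not evaluated them. At finite $\beta$, Pauli blocking is expected to end the scaling regime. As an estimate only, Eq. (29) reaches order one at $t\sim|\beta|^{1/2}/m_\psi$ for $\Lambda\lesssim1$. This is about ten oscillations at the threshold for $N_f=1$ and $m_\psi=m_\phi$. The number in Eq. (36) is therefore a leading-order value.

**The mean-field approximation.** Inflaton fluctuations, fermion scattering and higher-dimensional operators are not included. For $|\dot\phi|\le m_pm_\phi$, the produced momenta $|c_A\dot\phi|$ stay below the naive cutoff $4\pi/|c_A|$ if $|\beta|\lesssim1.7\times10^3$. The threshold (36) lies in this range when $N_fm_\psi^2\gtrsim7m_\phi^2$. At larger couplings, corrections to the mean-field treatment of Eq. (1) may be important.

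Because $\mathcal R$ is finite, the scaling regime does not remove the inflaton completely. A reheating temperature can be assigned only after the later decay and thermalization are included, and Eq. (13) provides initial conditions for that calculation.
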